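\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Semi-Online Bipartite Matching by Balanced Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In semi-online bipartite matching, some of the online nodes are known in advance and the others are adversarial. Kumar, Purohit, Schild, Svitkina, and Vee gave a randomized algorithm with competitive ratio $1-\delta+\delta^2(1-1/e)$, where $\delta$ is the fraction of the optimum that the known nodes cannot supply. We give a short proof of their theorem, for arbitrary bipartite graphs and with polynomial running time. The proof replaces their graph decomposition by one exchange along an alternating path. The same lemma also yields their tight ratio of $1-\delta e^{-\delta}$ for fractional matching.
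\end{abstract}

\section{Introduction}
\label{sec:intro}

An online algorithm is usually assumed to know nothing about the future, although much of its input may be easy to foresee. The \emph{semi-online} model of Kumar, Purohit, Schild, Svitkina, and Vee~\cite{KPSSV} gives the algorithm one part of the input in advance. An adversary supplies the rest and chooses the order in which everything arrives. A good algorithm should exploit the known part while keeping room for the unknown one.

\subparagraph{Bipartite Matching.}
For matching, keeping room means deciding which offline nodes to leave free. The algorithm of~\cite{KPSSV} samples a maximum matching of the predicted graph and reserves the unmatched offline nodes for the adversarial arrivals, which it serves by RANKING~\cite{KVV}. The difficulty is to show that the reserved set contains enough of the nodes that the optimum uses for these arrivals.

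Kumar et al.\ decompose the predicted graph into its matching skeleton~\cite{GKK,LS} and apply dependent rounding~\cite{GKPS} in each piece. They then bound prefix sums over the pieces and solve an extremal problem on integer sequences. Graphs without a perfect matching need an extended decomposition and a second extremal argument.

\subparagraph{Main Results.}
We reprove the main theorem of~\cite{KPSSV}, the ratio $1-\delta+\delta^2(1-1/e)$, directly for arbitrary graphs (Section~\ref{sec:balanced}). We choose the random matching so as to minimize the sum of the squared reservation probabilities. Flipping one alternating path cannot decrease this sum, and this fact, averaged over the sampled matching, gives the required bound. There is no decomposition and no separate treatment of imperfect matchings. The only outside result used for the ratio is the classical guarantee of RANKING, which~\cite{KPSSV} also uses and which is the case $\delta=1$ of the theorem.

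\subparagraph{Extensions.}
Two more theorems of~\cite{KPSSV} follow quickly. Minimizing the same sum proves their result on set systems (Section~\ref{sec:sets}). Our main lemma also gives their fractional ratio of $1-\delta e^{-\delta}$ (Section~\ref{sec:fractional}), without their reduction through monotonicity of the skeleton. We do not improve any ratio, and we do not settle their conjecture that $1-\delta e^{-\delta}$ is attainable integrally.

\subparagraph{Other Related Work.}
The two-phase algorithm and the notion of marked nodes come from~\cite{KPSSV}. So does the use of Cauchy--Schwarz with reciprocal probabilities: the inequality in our Lemma~\ref{lem:harmonic} appears, in terms of the skeleton, in their Section~5. Our contribution is a direct proof of that inequality, together with the observation that it implies the fractional result as well.

The distribution we use is also known. Its marginals form the lexicographically optimal base of a matroid, studied by Fujishige~\cite{Fuj}, and our exchange step is the usual optimality condition for that base. For matchings it is the egalitarian lottery of Bogomolnaia and Moulin~\cite{BM}; see also~\cite{GB}. Inequality~\eqref{eq:fair} below has the form of the proportional fairness condition~\cite{Kelly}. The closest algorithmic work is that of Feng, Niazadeh, and Saberi~\cite{FNS}, who sample a matching from a balancing convex program to obtain the ratio $3/4$ for vertex-weighted two-stage matching. Their analysis derives a skeleton-like decomposition from the program and then runs a primal-dual argument on it.

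\section{Model}
\label{sec:model}

The input is a bipartite graph $G$ with offline nodes $U$ and online nodes $V_P\cup V_A$. The nodes of $V_P$ are \emph{predicted} and those of $V_A$ are \emph{adversarial}. The algorithm is given the subgraph $H$ induced by $U\cup V_P$. The online nodes then arrive with their edges, in any order, and each must be matched or dropped for good on arrival. The graph and the order do not depend on the algorithm's random choices. As in~\cite{KPSSV}, the algorithm can tell which predicted node, if any, has arrived, since nodes with equal neighborhoods are interchangeable.

Write $\nu(\cdot)$ for the size of a maximum matching, assume $\nu(G)>0$, and put
\[
n=|U|,\qquad h=\nu(H),\qquad d=\nu(G)-h,\qquad \delta=d/\nu(G).
\]
If $G$ has a perfect matching, then $d=|V_A|$ and $\delta=d/n$. The algorithm knows neither $d$ nor $\delta$.

We use three classical facts, the last two only for the running time. A \emph{fractional matching} assigns nonnegative weights to the edges, with total at most $1$ at each node.
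\begin{enumerate}
\item[(F1)] RANKING orders the offline nodes uniformly at random and matches each arrival to its first free neighbor, if there is one. On any bipartite graph $G'$ with a fixed arrival order, it matches at least $(1-1/e)\nu(G')$ nodes in expectation~\cite{KVV,DJK}.
\item[(F2)] A convex quadratic function with rational coefficients can be minimized exactly, in polynomial time, over a polytope given by rational linear inequalities~\cite{KTK}.
\item[(F3)] A rational fractional matching of a bipartite graph can be written in polynomial time as a convex combination of matchings (the Birkhoff--von Neumann decomposition; see~\cite{Sch}).
\end{enumerate}

\section{Balanced Sampling}
\label{sec:balanced}

\begin{theorem}[Kumar et al.~\cite{KPSSV}]
\label{thm:main}
Semi-online bipartite matching has a randomized polynomial time algorithm whose matching has expected size at least $\bigl(1-\delta+\delta^2(1-1/e)\bigr)\nu(G)$ on every bipartite graph $G$.
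\end{theorem}

\subsection{Main Ideas and Intuition}

Let $x_u$ be the probability that the offline node $u$ is reserved. For any distribution, the sum of $1/x_u$ over the reserved nodes has expectation at most $n$, because each node contributes $x_u\cdot(1/x_u)$ or nothing. We make the $x_u$ as equal as possible. Then no maximum matching of $H$ has a larger sum than the one we sample, so the bound $n$ also holds for the unknown matching that the optimum uses. It follows that, over the nodes the optimum gives to adversarial arrivals, the harmonic mean of the $x_u$ is at least $\delta$.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph*{Algorithm}
For a maximum matching $M$ of $H$, let $R(M)$ be the set of the $n-h$ offline nodes that $M$ leaves unmatched. Given a distribution over maximum matchings $M$ of $H$, let $x_u=\Pr[u\in R(M)]$. Call the distribution \emph{balanced} if it minimizes $\sum_{u\in U}x_u^2$. The minimum exists by compactness.

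\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Preprocessing phase.} Sample $M$ from a balanced distribution, and order $R(M)$ uniformly at random.\;
\textbf{Online phase.} Give each predicted node its partner in $M$, if it has one. Give each adversarial node its first free neighbor in $R(M)$, if it has one.\;
\caption{Balanced Sampling.}
\label{alg:balanced}
\end{algorithm}

To sample in polynomial time, use (F2) to minimize $\sum_{u\in U}(1-\sum_{e\ni u}z_e)^2$ over the fractional matchings $z$ of $H$ with total weight $h$. Use (F3) to write the minimizer as a distribution over matchings. These have at most $h$ edges each and $h$ on average, so all are maximum. The distribution is balanced, because the edge probabilities of any competing distribution form a feasible $z$ with objective value $\sum_u x_u^2$.

\paragraph*{Analysis}
Start from a maximum matching of $H$ and apply augmenting paths in $G$ until reaching a maximum matching $M^*$ of $G$. Augmenting never unmatches a node, so $M^*$ matches at least $h$ predicted nodes. Hence the edges of $M^*$ in $H$ form a maximum matching $N$ of $H$. The other $d$ edges of $M^*$ join adversarial nodes to a set $T\subseteq R(N)$ of $d$ offline nodes, which we call \emph{marked}. We fix $M^*$, $N$, and $T$ independently of the algorithm's random choices.

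\begin{lemma}
\label{lem:harmonic}
Under a balanced distribution, $x_u>0$ for all $u\in T$, and $\sum_{u\in T}1/x_u\le\nu(G)$.
\end{lemma}

\begin{proof}
Fix a matching $M$ that has positive probability. The symmetric difference $M\oplus N$ consists of disjoint alternating paths and cycles. Every path has even length, since both matchings are maximum. So each $u\in R(N)\setminus R(M)$ is one end of a path $P$ whose other end $u'$ lies in $R(M)\setminus R(N)$. The matching $M\oplus P$ is maximum, and it reserves the same nodes as $M$ except that $u$ replaces $u'$. Moving probability $\varepsilon$ from $M$ to $M\oplus P$ therefore changes the sum of squares by
\[
(x_u+\varepsilon)^2+(x_{u'}-\varepsilon)^2-x_u^2-x_{u'}^2=2\varepsilon(x_u-x_{u'})+2\varepsilon^2 .
\]
This is nonnegative for all small $\varepsilon>0$, so $x_u\ge x_{u'}$.

For $u\in R(N)\cap R(M)$, put $u'=u$. The paths are disjoint, so $u\mapsto u'$ is an injection from $R(N)$ to $R(M)$, and $x_u\ge x_{u'}\ge\Pr[M]>0$. Thus $\sum_{u\in R(N)}1/x_u\le\sum_{u\in R(M)}1/x_u$. Averaging over $M$ gives
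\begin{equation}
\label{eq:fair}
\sum_{u\in R(N)}\frac1{x_u}\;\le\;\E\Bigl[\sum_{u\in R(M)}\frac1{x_u}\Bigr]\;=\;\sum_{u:\,x_u>0}x_u\cdot\frac1{x_u}\;\le\; n .
\end{equation}
Each of the $n-h-d$ nodes of $R(N)\setminus T$ contributes at least $1$ to the left side. Removing them leaves $\sum_{u\in T}1/x_u\le h+d=\nu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm always matches $h=(1-\delta)\nu(G)$ predicted nodes, so we may assume $d>0$. By Cauchy--Schwarz and Lemma~\ref{lem:harmonic},
\[
\E\,|R(M)\cap T|\;=\;\sum_{u\in T}x_u\;\ge\;\frac{d^2}{\sum_{u\in T}1/x_u}\;\ge\;\frac{d^2}{\nu(G)}\;=\;\delta^2\nu(G).
\]
Conditioned on $M$, the adversarial nodes are served by RANKING on $G[R(M)\cup V_A]$. This graph contains $|R(M)\cap T|$ edges of $M^*$. By (F1), the expected number of matched adversarial nodes is therefore at least $(1-1/e)\delta^2\nu(G)$. Adding the predicted nodes gives the theorem.
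\end{proof}

\section{Sampling From Arbitrary Set Systems}
\label{sec:sets}

When $G$ has a perfect matching, $T=R(N)$ is itself a set that the algorithm could reserve. In this case even the alternating paths are unnecessary. The following theorem, proved in~\cite{KPSSV} by LP duality, is then enough, and it follows from the standard optimality condition for a point of minimum norm.

\begin{theorem}[Kumar et al.~\cite{KPSSV}]
Every nonempty family $\mathcal S$ of $d$-element subsets of an $n$-element set $U$ has a random member $S$ such that $\E\,|S\cap T|\ge d^2/n$ for all $T\in\mathcal S$.
\end{theorem}

\begin{proof}
Choose the distribution of $S$ to minimize $\sum_u x_u^2$, where $x_u=\Pr[u\in S]$. Replacing $S$ by $T$ with probability $\varepsilon$ changes this sum by $2\varepsilon\bigl(\sum_{u\in T}x_u-\sum_{u\in U}x_u^2\bigr)+O(\varepsilon^2)$. Hence $\E\,|S\cap T|=\sum_{u\in T}x_u\ge\sum_{u\in U}x_u^2\ge d^2/n$, where the last step uses $\sum_{u\in U}x_u=d$.
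\end{proof}

\section{Fractional Matching}
\label{sec:fractional}

In the fractional problem, the algorithm irrevocably assigns weights to the edges of each arriving node, and the weights must form a fractional matching. As noted in~\cite{KPSSV}, a hardness result of~\cite{EKM} shows that the next ratio is optimal.

\begin{theorem}[Kumar et al.~\cite{KPSSV}]
\label{thm:fractional}
Semi-online fractional matching has a deterministic algorithm that obtains total weight at least $(1-\delta e^{-\delta})\nu(G)$ on every bipartite graph $G$.
\end{theorem}

\paragraph*{Algorithm}
Give each edge $e$ of $H$ the weight $\Pr[e\in M]$ under a balanced distribution. These weights total $h$ and are set aside before any arrival, so each offline node $u$ starts at \emph{level} $1-x_u$. Serve the adversarial nodes by water-filling~\cite{KP}. That is, each one pours weight continuously into its neighbors of lowest level, until it has poured one unit or all its neighbors are at level $1$.

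\paragraph*{Analysis}
We split the poured weight between its endpoints in the usual way~\cite{DJK,KPSSV}, and then apply Lemma~\ref{lem:harmonic}.

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Again assume $d>0$. When $v$ pours an amount $\mathrm{d}y$ into a node $u$ at level $y$, credit $e^{y-1}\,\mathrm{d}y$ to $u$ and $(1-e^{y-1})\,\mathrm{d}y$ to $v$. The credits are nonnegative and sum to the total poured weight.

Consider an edge $uv$ with $v\in V_A$, and let $y_u$ be the final level of $u$. The credit of $u$ is $e^{y_u-1}-e^{-x_u}$. The credit of $v$ is at least $1-e^{y_u-1}$. Indeed, this is trivial if $y_u=1$, and otherwise $v$ poured a full unit at levels at most $y_u$. Together, $u$ and $v$ receive at least $1-e^{-x_u}$. Summing over the $d$ edges of $M^*$ at the marked nodes shows that the poured weight is at least $\sum_{u\in T}\varphi(1/x_u)$, where $\varphi(s)=1-e^{-1/s}$.

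On $[1,\infty)$ the function $\varphi$ is decreasing, and it is convex because $\varphi''(s)=(2s-1)s^{-4}e^{-1/s}$. By Jensen's inequality and Lemma~\ref{lem:harmonic},
\[
\sum_{u\in T}\varphi(1/x_u)\;\ge\; d\,\varphi\Bigl(\frac1d\sum_{u\in T}\frac1{x_u}\Bigr)\;\ge\; d\,\varphi(1/\delta)\;=\;d\,(1-e^{-\delta}).
\]
The total weight is thus at least $h+d(1-e^{-\delta})=(1-\delta e^{-\delta})\nu(G)$.
\end{proof}

\end{document}
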